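\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\La}{\mathfrak a}
\newcommand{\Ll}{\mathfrak l}
\newcommand{\Lm}{\mathfrak m}
\newcommand{\Lp}{\mathfrak p}
\newcommand{\Lu}{\mathfrak u}
\newcommand{\Lz}{\mathfrak z}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
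\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\SSu}{SS}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Cuspidal character sheaves for spin groups]{Cuspidal character sheaves for symmetric pairs: a direct proof for spin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xue's classification of the cuspidal character sheaves for symmetric pairs of spin groups. The proof studies singular supports in codimension one. It uses neither nearby cycle sheaves nor any earlier classification of character sheaves.
\end{abstract}
\maketitle

\section{Introduction}

In~\cite{X} Xue determined the cuspidal character sheaves for involutions of spin groups, the last classical case left after~\cite{CVX,VX,VX2}. This note proves her theorem directly.

Let $G=Spin(V)$ with $\dim V=N\geq5$, let $\theta$ be an involution of $G$, and put $K=G^\theta$. Write $\Lg=\Lg_0\oplus\Lg_1$ for the resulting grading. A \emph{character sheaf} is the Fourier transform of a simple $K$-equivariant perverse sheaf on the nilpotent cone of $\Lg_1$. It is \emph{cuspidal} if no shift of it is a summand of a complex induced from a character sheaf along a proper $\theta$-stable parabolic subgroup. Let $\{1,\epsilon\}$ be the kernel of $G\to SO(V)$ and put $\bar K=K/\{1,\epsilon\}$. A sheaf has central character $\kappa_i$ if $\epsilon$ acts on it by $(-1)^i$.

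The involution is given by a decomposition $V=V^+\oplus V^-$. In type DIII the summands are Lagrangian and $\bar K=GL(V^+)$. In type BDI they are orthogonal, of dimensions $p$ and $q$, and $\bar K=SO_p\times SO_q$. In that case we put
\[
t=p-q,\qquad m=(N-t^2)/2 .
\]
For $m\geq0$ we define in \S\ref{ss-hecke} a stratum $S_{m,t}\subset\Lg_1$. It is the dual stratum of the orbit $1^m_+1^m_-\sqcup\mu_t$ of~\cite{X}, and it equals the regular semisimple locus $\Lg_1^{rs}$ when $|t|\leq1$. We also recall there the sets $\Theta^{\kappa_i}_{m,t}$ of irreducible representations of $\pi_1^K(S_{m,t})$, which are built from Hecke algebras with parameter $-1$. We write $\cT_\rho$ for the local system of a representation $\rho$, and $\Char^{\rm f}$ for the character sheaves of full support.

\begin{thm}[{\cite[Theorem 1.1]{X}}]\label{main}
The following sheaves, all in type {\rm BDI}, are cuspidal character sheaves, and there are no others.
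\begin{itemize}
\item[(i)] For $|t|\leq1$,
\[
\Char_K^{\rm cusp}(\Lg_1)_{\kappa_0}=\Char_K^{\rm f}(\Lg_1)_{\kappa_0}=\{\IC(\Lg_1^{rs},\cT_\rho)\mid\rho\in\Theta^{\kappa_0}_{m,t}\}.
\]
\item[(ii)] For any $t$ with $m\geq0$,
\[
\Char_K^{\rm cusp}(\Lg_1)_{\kappa_1}=\{\IC(S_{m,t},\cT_\rho)\mid\rho\in\Theta^{\kappa_1}_{m,t}\}.
\]
\end{itemize}
\end{thm}

Two proofs are known. Both obtain the local systems from the Picard--Lefschetz computation of nearby cycle sheaves in~\cite{GVX,VX2}. In~\cite{X}, completeness is deduced from a list of all character sheaves. For $\kappa_0$ this list rests on~\cite{VX}, on Richardson orbits, on the numbers of simple modules of Hecke algebras of types $B$ and $D$, and on basic hypergeometric summations. The later proof of completeness in~\cite{LTVX,LVX} applies to all cyclic gradings and needs no such list. It relies instead on Lusztig--Yun theory and on Lusztig's classification of cuspidal local systems.

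We replace these ingredients by two observations. The first is that, by Hartogs' theorem, an IC sheaf on $S_{m,t}$ is a character sheaf once its singular support is nilpotent over the general point of each wall (Proposition~\ref{hartogs}). At a wall, this condition is the Hecke relation. The second concerns a general point $x$ in the support of a $\kappa_0$-sheaf which is not in (i). One can write down an $x$-stable isotropic subspace from whose stabiliser the sheaf is induced. The only possible obstruction is a monodromy around a divisor, and nilpotency of the singular support removes it (Lemma~\ref{divisor}). Thus nothing is counted for $\kappa_0$. For $\kappa_1$ we keep the short count of~\cite{X}, which goes back to~\cite[\S14]{L1}, in a form that needs no case distinctions.

The extension across codimension two is modelled on Losev's proof that the KZ functor is essentially surjective~\cite{Lo}; see also~\cite{Th}. The relation between KZ functors and $D$-modules on symmetric spaces is developed in~\cite{BNS}. Our use of slices follows~\cite{Mi} and~\cite[\S2]{LTVX}. The isotropic subspaces in \S\ref{ss-k0} come from Lusztig--Spaltenstein induction~\cite{LS}, which is used in a similar way in~\cite{CVX,VX2}.

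Along the way we recover all $\kappa_1$-sheaves, cuspidal or not, as in~\cite[Theorems 4.3 and 4.4]{X}. The labelled list of the non-cuspidal $\kappa_0$-sheaves in those theorems is the step that our proof avoids, and we do not reprove it.

Section~\ref{s-prelim} fixes notation and collects standard facts. Section~\ref{s-max} determines the character sheaves on $S_{m,t}$. Section~\ref{s-ind} shows that they are cuspidal and gives a criterion for a sheaf to be induced. Section~\ref{s-proof} completes the proof of Theorem~\ref{main}.

\section{Preliminaries and notations}\label{s-prelim}

We use the following facts from~\cite{KR}. For $x\in\Lg_1$ the orbit $K\cdot x$ is open in $G\cdot x\cap\Lg_1$, has half the dimension of $G\cdot x$, and contains the semisimple part of $x$ in its closure. A nonzero nilpotent element of $\Lg_1$ lies in an $\fsl_2$-triple with neutral element $h\in\Lg_0$. We use the decomposition theorem in this form: the proper direct image of a semisimple perverse sheaf is a sum of shifted simple perverse sheaves~\cite{BBD,Mo}.

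\subsection{Singular supports and slices}\label{ss-slice}
We identify $\Lg_1^*$ with $\Lg_1$. The singular support $\SSu(\cF)$ of an equivariant perverse sheaf consists of commuting pairs $(x,y)$. We call it \emph{nilpotent} if $y$ is always nilpotent. A sheaf is \emph{monodromic} if it is locally constant along the orbits of scalar multiplication; equivalently, the Euler field acts locally finitely on its $D$-module. For such sheaves the Fourier transform agrees with that of $D$-modules and exchanges $x$ and $y$ up to sign~\cite{Br,KS}. Hence the character sheaves are the simple monodromic equivariant perverse sheaves with nilpotent singular support.

Let $s\in\Lg_1$ be semisimple, $\Lm=Z_\Lg(s)$ and $\Lm'=[\Lm,\Lm]$. Write $\Lm_1=\Lz\oplus\Lm_1'$ with $\Lz$ central. The action map $K\times\Lm_1\to\Lg_1$ is smooth over the open set of $x\in\Lm_1$ with $Z_\Lg(x)\subset\Lm$. Over this set $\SSu(\cF|_{\Lm_1})$ and $\SSu(\cF)$ coincide, so nilpotency near $s$ can be tested on the slice $\Lm_1$.

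Nilpotent elements of $\Lm_1$ are orthogonal to $\Lz$, so on the slice a character sheaf is locally constant along $\Lz$. It therefore has the form $\IC(\Sigma,\cL)$ for one of the finitely many strata $\Sigma=K\cdot(\Lz^\circ+n)$. Here $n\in\Lm'_1$ is nilpotent and $\Lz^\circ$ consists of the elements of $\Lz$ with centraliser $\Lm$. The conormal space to $\Sigma$ at $s+n$ is
\begin{equation}\label{conormal}
\{y\in\Lm'_1\mid[n,y]=0\}.
\end{equation}

\subsection{Jordan types}\label{ss-jordan}
We recall the linear algebra of $\Lg_1$; see~\cite{CM}. Let $\theta$ also denote the operator equal to $\pm1$ on $V^\pm$. Then $\Lg_1$ consists of the odd elements of $\so(V)$. Let $V_a$ be the generalised eigenspaces of $x\in\Lg_1$, so that $\theta V_a=V_{-a}$. For $a\neq0$, the operator $x$ is self-adjoint for the nondegenerate form $(v,\theta w)$ on $V_a$. This form is symmetric in type BDI and symplectic in type DIII.

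The space $V_0$ is a sum of graded Jordan blocks, called \emph{rows}. The sign of a row is that of its generator. The rows form a signed Young diagram. If its columns have lengths $c_i$, then
\begin{equation}\label{dim}
\dim Z_{\so(V_0)}(x|_{V_0})=\tfrac12\Big(\sum c_i^2-\#\{\text{rows of odd length}\}\Big).
\end{equation}

In type BDI the odd rows are nondegenerate, and the even rows come in dual pairs of opposite signs. The reductive part of the stabiliser of $x$ in $O_p\times O_q$ is a product. It has a factor $O_r$ for each odd length and sign occurring $r$ times, a factor $O_r$ for each pair $\pm a\neq0$ and each block size occurring $r$ times in $V_a$, and general linear factors for the even rows.

In type DIII all rows come in dual pairs, of opposite signs for odd length and of equal signs for even length. All stabilisers in $\bar K$ are connected.

\begin{lemma}\label{generic}
Let $x$ be a general point of the support of a character sheaf.
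\begin{itemize}
\item[(i)] In type {\rm BDI}, each nonzero eigenvalue has a single Jordan block, all rows are odd, and rows of equal length have equal signs.
\item[(ii)] In type {\rm DIII}, each nonzero eigenvalue has just two blocks, of equal size. There is at most one pair of rows of each odd length, and rows of equal even length have equal signs.
\end{itemize}
\end{lemma}
\begin{proof}
The space~\eqref{conormal} contains no nonzero semisimple element. So $V_a$ has no $x$-stable orthogonal decomposition, as that would give a traceless operator which is scalar on the summands. The rows of one length contribute a symmetric pair to the reductive centraliser of $n$. It is $(\so_{r+r'},\so_r\oplus\so_{r'})$ or $(\fsp_{2r},\gl_r)$ in type BDI, and $(\so_{2r},\gl_r)$ or $(\fsp_{2r+2r'},\fsp_{2r}\oplus\fsp_{2r'})$ in type DIII. Its odd part must vanish, which gives the stated conditions. This odd part lies in $\Lm'$ unless $V_0$ has signature $(1,1)$ in type BDI. In that case it lies in $\Lz$, and $x$ is not general.
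\end{proof}

\subsection{The central character $\kappa_1$}\label{ss-k1}
A cocharacter of $SO(V)$ lifts to $G$ exactly when its positive weights on $V$ have even sum. If a cocharacter of $\bar K$ fixing $x$ does not lift, then $\epsilon\in Z_K(x)^0$, and every $\kappa_1$-complex has zero stalk at $x$.

Assume type BDI and view $G$ inside the Clifford algebra, with $\epsilon=-1$. For an odd row $R$, let $\omega_R$ be the product of a homogeneous orthonormal basis of $R$. Let $K^\sharp$ be generated by $\epsilon$ and the unit vectors of $V^+$ and $V^-$. This group acts on $\Lg_1$ through $O_p\times O_q$, and $K^\sharp/K$ is abelian. We call a $K^\sharp$-orbit of simple $K$-equivariant sheaves a \emph{packet}. By Clifford theory, packets correspond to simple $K^\sharp$-equivariant sheaves up to twisting by characters of $K^\sharp/K$. The Fourier transform and cuspidality respect packets.

Call a signed diagram \emph{strict} if no two odd rows have the same length and sign. Its \emph{defect} is the number of odd rows of sign $+$ minus the number of those of sign $-$. Let $\mu_t$ be the diagram with rows $1,3,\dots,2|t|-1$, all having the sign of $t$.

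\begin{lemma}\label{strict}
{\rm (i)} If a $\kappa_1$-complex has nonzero stalk at $x$, then the diagram of $x|_{V_0}$ is strict of defect $t$.

{\rm (ii)} The number of strict diagrams of defect $t$ and size $t^2+2j$ is the coefficient of $X^j$ in
\begin{equation}\label{count}
\prod_{i\geq1}\frac1{(1-X^i)(1-X^{2i})}.
\end{equation}
So there is none for $j<0$, and only $\mu_t$ for $j=0$. For $j=1$ and $t\neq0$, the only one is $\mu_t$ with its longest row lengthened by $2$.

{\rm (iii)} The nilpotent elements with a given diagram carry at most one packet of irreducible $\kappa_1$-local systems.
\end{lemma}
\begin{proof}
Two equal odd rows give a subgroup $SO_2$ of the stabiliser which does not lift. The defect is $t$ because $V_a\oplus V_{-a}$ meets $V^+$ and $V^-$ in equal dimensions. This proves (i).

The odd rows are counted by the coefficient of $z^t$ in $\prod(1+zu^{2i-1})(1+z^{-1}u^{2i-1})$. By Jacobi's triple product this is $u^{t^2}/\prod(1-u^{2i})$. The even rows contribute $1/\prod(1-u^{4i})$. This proves (ii).

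The component group in $K^\sharp$ is generated by $\epsilon$ and the $\omega_R$. These anticommute and have squares $\pm1$, so a $\kappa_1$-representation is a module over a Clifford algebra. Such an algebra has one simple module, or two which are exchanged by negating the generators. Negating the generators is the twist by a character of $K^\sharp/K$, which proves (iii).
\end{proof}

\section{Character sheaves of maximal support}\label{s-max}

In this section the type is BDI and $m\geq0$. When $|t|\geq2$ we consider only the central character $\kappa_1$. We allow any $N\geq0$, with $K$ the preimage of $SO_p\times SO_q$; for $N\leq2$ the statements are trivial.

\subsection{Representations of extended braid groups}\label{ss-hecke}
Choose orthonormal vectors $e_1,\dots,e_m\in V^+$ and $f_1,\dots,f_m\in V^-$. Their orthogonal complement $V'$ has dimension $t^2$. Let $n\in\so(V')_1$ be nilpotent of type $\mu_t$, and put $\La=\{\sum a_i\,e_i\wedge f_i\}\subset\Lg_1$. The \emph{walls} of $\La$ are the hyperplanes $a_i=\pm a_j$ and, if $t\neq0$, the hyperplanes $a_i=0$. Let $\La^\circ$ be their complement, $W$ their reflection group, and $B=\pi_1(\La^\circ/W)$. Put
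\[
S=S_{m,t}=K\cdot(\La^\circ+n),\qquad\Gamma=\pi_1^K(S)=\widetilde W\times_WB,
\]
where $\widetilde W=\pi_0(N_K(\La)\cap Z_K(n))$. The kernel $I$ of $\Gamma\to B$ is the intersection of $K$ with the group generated by $\epsilon$, the elements $z_i=e_if_i$, and the $\omega_R$ for the rows $R$ of $n$.

To each wall $H$ we attach a central element $\gamma_H\in I$ and a lift to $\widetilde W$ of its reflection:
\[
\begin{array}{c|c|c}
H&\gamma_H&\text{lift}\\ \hline
a_i=\pm a_j&\mp z_iz_j&\frac12(1+e_ie_j)(1\pm f_if_j)\\
a_i=0&\epsilon&v_i\,\omega
\end{array}
\]
Here $\omega=\omega_R$ for the longest row $R$, and $v_i\in\{e_i,f_i\}$ is chosen so that $v_i\omega\in K$. We have $\omega^2=(-1)^{t-1}$, so
\begin{equation}\label{square}
(v_i\omega)^2=\epsilon^t.
\end{equation}
For $|t|\leq1$ these are Tits' lifts, and those of the simple reflections satisfy the braid relations~\cite{Ti}. The same then holds for every $t$: the relations are homogeneous in $\omega$, and a scalar multiple of $\omega$ multiplies like a unit vector orthogonal to all $e_i$ and $f_i$.

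Pairing these lifts with the braid generators gives elements $\sigma_H\in\Gamma$ for the simple walls $H$, and a splitting $\Gamma=B\ltimes I$. By a \emph{generator at $H$}, for any wall $H$, we mean a $B$-conjugate $\sigma$ of one of these elements which lies over the reflection in $H$. It commutes with $\gamma_H$, and the table shows that
\begin{equation}\label{conj}
\sigma u\sigma^{-1}\in\{u,\gamma_Hu\}\qquad(u\in I).
\end{equation}

Let $E$ be an irreducible representation of $I$. By~\eqref{conj}, the reflections with $\gamma_H=1$ on $E$ fix $E$. They are therefore all the reflections of a subgroup $W_E^0\subset W$. For $\kappa_1$ this subgroup is isomorphic to $S_m$, since exactly one of the two walls $a_i=\pm a_j$ occurs. For $\kappa_0$ it has type $B_j\times B_{m-j}$ if $|t|=1$, and $D_j\times D_{m-j}$ if $t=0$.

Let $B_E^0=\pi_1(\La^\circ/W^0_E)$. It is generated by the generators $\sigma$ at the walls of $W_E^0$ and the squares $\sigma^2$ of those at the other walls. So it centralises the action of $I$ on $E$. The Hecke algebra $\cH_E=\cH_{W_E^0,-1}$ is the quotient of $\bC[B_E^0]$ by the relations
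\begin{equation}\label{heckeE}
(\sigma-1)^2=0\ \text{ at the walls of }W_E^0,\qquad\sigma^2=1\ \text{ at the other walls}.
\end{equation}
As in~\cite[\S3]{X}, we define $\Theta^{\kappa_i}_{m,t}$ to be the set of composition factors of the modules
\[
M_E=\bC[\Gamma]\otimes_{\bC[B^0_E\ltimes I]}(\cH_E\otimes E),
\]
where $E$ runs over the irreducible representations with central character $\kappa_i$.

\begin{remark}
This definition depends on the splitting of $\Gamma$, which~\cite{X} leaves implicit for $|t|\geq2$. Using the shortest row in place of the longest would multiply $\sigma^2$ at $a_m=0$ by $\epsilon^{t+1}$. Compare the Maslov twist mentioned in~\cite[\S3]{VX2}.
\end{remark}

\begin{lemma}\label{theta}
An irreducible representation of $\Gamma$ with central character $\kappa_i$ lies in $\Theta^{\kappa_i}_{m,t}$ if and only if it satisfies
\begin{equation}\label{hecke}
(\sigma_H-1)(\gamma_H\sigma_H-1)=0\quad\text{for all simple walls }H.
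\end{equation}
\end{lemma}
\begin{proof}
On an $E$-isotypic subspace, the $B$-conjugates of~\eqref{hecke} are exactly the relations~\eqref{heckeE}. So if $\rho$ satisfies~\eqref{hecke} and contains $E$, then $\Hom_I(E,\rho)$ is an $\cH_E$-module, and $\rho$ is a quotient of $M_E$. Conversely, all these conjugate relations hold on the subspace $\cH_E\otimes E$ of $M_E$. They then hold on its $B$-translates, which span $M_E$.
\end{proof}

\subsection{Reduction to rank one}

\begin{prop}\label{hartogs}
Let $\cL$ be an irreducible equivariant local system on $S$, and let $\cF=\IC(S,\cL)$. Suppose that $\SSu(\cF)$ is nilpotent over a neighbourhood of each $s\in\La$ which lies on at most one wall. Then $\cF$ is a character sheaf.
\end{prop}
\begin{proof}
Let $\chi:\Lg_1\to\bC^m$ be given by the coefficients of degrees $2,4,\dots,2m$ of the characteristic polynomial. Put $R=\bC[\bC^m]\subset\bC[\Lg_1]^K$. The restriction $\chi|_\La$ is finite and surjective, and every orbit closure in $\bar S$ meets $\La$. Hence $\SSu(\cF)$ is nilpotent over $\chi^{-1}(\Omega)$, for an open set $\Omega\subset\bC^m$ whose complement has codimension at least $2$.

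Let $M$ be the simple $D$-module corresponding to $\cF$, identified with its global sections. Fix an irreducible representation $\tau$ of $K$ such that $M_\tau=\Hom_K(\tau,M)$ is nonzero. We show that $M_\tau$ is finitely generated over $R$.

First let $d\in R$ be such that $\{d\neq0\}\subset\Omega$. Choose a $K$-stable good filtration on $M$, and let $A$ be the quotient of $\bC[\Lg_1\times\Lg_1][d^{-1}]$ by the annihilator of $\gr M[d^{-1}]$. By Hilbert's theorem, $A^K$ is a finitely generated algebra and $\gr M_\tau[d^{-1}]$ is a finite $A^K$-module.

Let $(x,y)$ be a point of $\operatorname{Spec}A$. Then $y$ is nilpotent and commutes with $x$. So $x$ has nonnegative weights for the element $h\in\Lg_0$ attached to $y$, and the closure of $K\cdot(x,y)$ contains a point $(x',0)$. Thus homogeneous invariants of positive degree in $y$ are nilpotent in $A$. It follows that the reduced quotient of $A^K$ is $\bC[\bar S]^K[d^{-1}]$, a subring of $\bC[\La][d^{-1}]$. Hence $A^K$, and with it $M_\tau[d^{-1}]$, is finite over $R[d^{-1}]$.

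Next, $M$ has no $R$-torsion, because it is simple and $\chi(\bar S)=\bC^m$. Choose a finitely generated submodule $M'\subset M_\tau$ which agrees with $M_\tau$ over $\Omega$. By Hartogs' theorem $M_\tau$ embeds in the double dual of $M'$. So $M_\tau$ is finitely generated.

Finally, $\cF$ is monodromic since $S$ is a cone. The Euler field acts locally finitely on $M_\tau$, and by finite generation the real parts of its eigenvalues are bounded below. A homogeneous invariant differential operator with constant coefficients and positive order preserves $M_\tau$ and lowers these eigenvalues. So a power of it kills a nonzero vector of $M$. That vector generates $M$, so the symbol of the operator vanishes on $\SSu(\cF)$. These symbols define the nilpotent cone.
\end{proof}

\subsection{The local systems}

\begin{lemma}\label{rankone}
Let $|t|\geq2$, and let $\cL$ be any $\kappa_1$-local system on $S$. If $m=0$, then $\IC(S,\cL)$ has nilpotent singular support. If $m=1$, this holds exactly when $\sigma^2=1$ on $\cL$, where $\sigma$ is the generator at the unique wall.
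\end{lemma}
\begin{proof}
For $m=0$, Lemma~\ref{strict} shows that every $\kappa_1$-sheaf has nilpotent support. This applies to the Fourier transform of $\IC(S,\cL)$, which proves the first claim.

For a monodromic sheaf, let $T$ denote the monodromy along the loops $u\mapsto e^{2\pi iu}x$. The Fourier transform inverts $T$. On a nilpotent orbit, $T$ is the action of $\exp(\pi ih)\in K$. If the rows have lengths $2b_j+1$, this element is $\epsilon^{\sum b_j(b_j+1)/2}$. Let $(-1)^c$ be the resulting value of $T$ for $\mu_t$.

Now let $m=1$. By Lemma~\ref{strict}, the $\kappa_1$-sheaves with nilpotent support live on a single diagram, and for this diagram $T=(-1)^{c+t}$. On $S$ we have $T=(-1)^c\lambda$, where $\lambda$ is the full loop in $\La^\circ=\bC^*$. By~\eqref{square} this says that $T=(-1)^{c+t}\sigma^2$. So the condition $\sigma^2=1$ is necessary.

The local systems with $\sigma^2=1$ have finite monodromy, so they are semisimple. The irreducible ones form a single packet, by the proof of Lemma~\ref{strict}(iii). Indeed, $\pi_1^{K^\sharp}(S)$ is generated by $\epsilon$, the $\omega_R$, and the vectors $e_1,f_1$ paired with the half loop, and the squares of these anticommuting elements act by scalars. It remains to find one $\kappa_1$-character sheaf with support $\bar S$.

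Some $\kappa_1$-character sheaf exists, because the stabiliser for the diagram above has unipotent identity component. By Lemma~\ref{strict} its support is either $\bar S$ or nilpotent. We exclude the second case by a device of Harish-Chandra. On the $D$-module of a character sheaf with nilpotent support, the invariant quadratic form and the Laplacian act locally nilpotently. They generate an $\fsl_2$ whose neutral element is the Euler field plus $\frac12\dim\Lg_1$. This element has integer eigenvalues, so $T=(-1)^{\dim\Lg_1}$.

Applying this to $m=0$ gives $c\equiv(p-1)(q-1)\pmod2$. For $m=1$ we then have $\dim\Lg_1=pq\equiv c+t+1\pmod 2$, whereas $T=(-1)^{c+t}$. So the support is not nilpotent.
\end{proof}

\begin{prop}\label{maximal}
The character sheaves with support $\bar S$ and central character $\kappa_i$ are the sheaves $\IC(S,\cT_\rho)$ with $\rho\in\Theta^{\kappa_i}_{m,t}$.
\end{prop}
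\begin{proof}
Let $s\in\La$, and test the singular support of $\IC(S,\cT_\rho)$ on the slice at $s$. If $s$ lies on no wall, then $\Lm'=\so(V')$, and the singular support is nilpotent near $s$ by Lemma~\ref{rankone}. Suppose that $s$ lies on one wall $H$ only, which we may take to be simple. By Lemma~\ref{theta} and Proposition~\ref{hartogs}, it suffices to show that nilpotency near $s$ is equivalent to the relation~\eqref{hecke} for $H$.

If $H$ is $a_m=0$ and $|t|\geq2$, this is the case $m=1$ of Lemma~\ref{rankone}, since $\gamma_H$ acts by $-1$.

Otherwise $\Lm'=\fsl_2\oplus\so(V')$. On the slice the sheaf is a sum of external products, and the second factor again imposes no condition. The odd part of $\fsl_2$ is $\bC^2$, on which $SO_2$ acts with weights $\pm2$, and the stratum there is the complement of the axes. A loop around an axis is $SO_2$-equivalent to a half turn in the diagonal, closed up by one of the two elements of order $4$ of $SO_2$. So the loops around the two axes give $\sigma_H$ and $\gamma_H\sigma_H$.

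The conormal bundles of the axes are nilpotent, and the cotangent space at the origin is not. For the IC sheaf of a local system with monodromies $T_1,T_2$ around the axes, the multiplicity of that cotangent space is the rank of $(T_1-1)(T_2-1)$; see~\cite{GGM}. Its vanishing is~\eqref{hecke}.
\end{proof}

\section{Parabolic induction}\label{s-ind}

Let $P$ be a $\theta$-stable parabolic subgroup with $\theta$-stable Levi factor $L$, and let $\Lu$ be the nilradical of $\Lp$. Put $P_K=P\cap K$ and $L_K=L\cap K$, and write $x\mapsto\bar x$ for the projection $\Lp_1\to\Ll_1$. Up to shift, $\Ind$ pulls a complex back to $\Lp_1$, extends it to $K\times^{P_K}\Lp_1$, and pushes it forward along the proper map $\pi$ to $\Lg_1$. It has a left adjoint $\Res$. Both functors preserve nilpotent supports and commute with the Fourier transform (\cite[\S10]{L2}, \cite[\S1]{LTVX}). So they take character sheaves to complexes whose simple perverse constituents are character sheaves.

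\subsection{Cuspidality}

\begin{prop}\label{cuspidal}
The sheaves of Proposition~\ref{maximal} are cuspidal.
\end{prop}
\begin{proof}
Suppose that one of them occurs in $\Ind\cA$, with $P\neq G$ and $\cA$ simple. The pair $(P,L)$ is defined by a cocharacter of $K$. Write $V=U\oplus V''\oplus U^*$ for its positive, zero and negative weight spaces, so that $U\neq0$. There is a point $\bar x\in\Ll_1$ with $\cA_{\bar x}\neq0$ which has the characteristic polynomial of a general point of $S$. It has $2m$ nonzero eigenvalues, all simple.

The spectrum of the odd operator $\bar x|_U$ is symmetric about $0$, so it is repeated on $U^*$. Hence $\bar x|_U$ is nilpotent, and the generalised kernel of $\bar x|_{V''}$ has dimension $t^2-2\dim U$. This is absurd if $|t|\leq1$.

For $\kappa_1$, every cocharacter of the stabiliser of $\bar x$ in $L_K/\{1,\epsilon\}$ must lift. So all Jordan blocks on $U$ have even size, and the diagram of $\bar x|_{V''}$ is strict of defect $t$. Its size is less than $t^2$, which contradicts Lemma~\ref{strict}.
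\end{proof}

\subsection{A criterion for being induced}

\begin{lemma}\label{summand}
Let $\cL$ be a semisimple equivariant local system on a stratum $\Sigma$. Let $Z\subset\Ll_1$ be smooth, irreducible and $L_K$-stable, and let $Y\subset\Sigma$ be a dense open $P_K$-stable subset of $Z+\Lu_1$. Suppose that $K\cdot Y$ is dense in $\Sigma$ and that $\cL|_Y$ is the pullback of an equivariant local system $\bar\cL$ on $Z$. Then a shift of $\IC(\Sigma,\cL)$ is a summand of $\Ind\IC(Z,\bar\cL)$.
\end{lemma}
\begin{proof}
The variety $X=K\times^{P_K}(\bar Z+\Lu_1)$ maps properly onto $\bar\Sigma$. Up to shift the induced complex is $\pi_*\IC(X,\pi^*\cL)$. A dominant pullback of a semisimple local system is semisimple, so the decomposition theorem applies to this complex. Over $\Sigma$ it equals $\cL\otimes\pi_*\IC(X)$. Over a dense open set, the lowest cohomology sheaf of $\pi_*\IC(X)$ has the constant sheaf as a summand. The lemma follows.
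\end{proof}

\begin{lemma}\label{criterion}
Let $\cF=\IC(\Sigma,\cL)$ be a character sheaf. Suppose that a general $x\in\Sigma$ lies in $\Lp_1$ for some $P\neq G$ such that $\Sigma\cap(x+\Lu_1)$ is open in $x+\Lu_1$ and $\cL$ is constant on it. Then $\cF$ is not cuspidal.
\end{lemma}
\begin{proof}
There are finitely many $K$-conjugacy classes of $P$, so we may fix $P$. Stratify $\Ll_1$ so that $\Sigma\cap\Lp_1\to\Ll_1$ is a topological fibration over each piece. The hypothesis depends only on the piece containing $\bar x$. We therefore obtain $Z$, $Y$ and $\bar\cL$ as in Lemma~\ref{summand}. So $\cF$ is a summand of $\Ind\cA$ for some complex $\cA$, which need not be a character sheaf.

By adjunction, the inclusion $\cF\to\Ind\cA$ factors through $\Ind\Res\cF$. So $\cF$ is a summand of $\Ind\Res\cF$. It is then a perverse constituent of $\Ind\cA'$ for some simple constituent $\cA'$ of $\Res\cF$. Now $\cA'$ is a character sheaf, and $\Ind\cA'$ is semisimple by the decomposition theorem.
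\end{proof}

\begin{lemma}\label{divisor}
In type {\rm BDI}, let $\IC(\Sigma,\cL)$ be a $\kappa_0$-character sheaf and let $x\in\Sigma$ be general. Let $V_*$ be either $V_a\oplus V_{-a}$ with $a\neq0$ and $\dim V_a=2$, or the sum of two rows of lengths $\ell,\ell-2$ and opposite signs. Let $\delta\in\bar K$ be $-1$ on $V_*$ and $1$ on $V_*^\perp$. Then $\delta$ acts trivially on $\cL_x$.
\end{lemma}
\begin{proof}
In both cases $V_*$ is a tensor product $V_1\otimes\bC^2$ of graded symplectic spaces, on which $x$ acts by $x_1\otimes1+1\otimes y$ with $y\in\fsl_2$ odd, nilpotent and nonzero. In the first case $x_1$ has eigenvalues $\pm a$. In the second it is regular nilpotent on a space of dimension $\ell-1$, by the Clebsch--Gordan formula.

Regard this $\fsl_2$ as a subalgebra of $\Lg$, and put $x_0=x-y$. Its diagonal torus maps to $\bar K$, fixes $x_0$ and scales $y$ with weight $2$, and its element $-1$ maps to $\delta$. So $x_0+uy\in\Sigma$ for $u\neq0$, and the monodromy of $\cL$ around $u=0$ is the action of $\delta$.

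The points $x_0$ and $x$ have the same semisimple part, and $\dim Z_G(x_0)=\dim Z_G(x)+2$. This is clear in the first case and follows from~\eqref{dim} in the second. So the stratum $\Sigma'$ of $x_0$ has codimension one in $\bar\Sigma$. By~\eqref{conormal}, its conormal space contains the odd part of our $\fsl_2$, which is not nilpotent. Hence the conormal bundle of $\Sigma'$ has multiplicity zero in the characteristic cycle.

A normal slice to $\Sigma'$ meets $\bar\Sigma$ in a curve, and this multiplicity equals
\[
\sum_b\big(\operatorname{mult}(b)\operatorname{rank}\cL-\dim\ker(T_b-1)\big),
\]
where $b$ runs over the branches of the curve and $T_b$ is the monodromy on $b$. So every $T_b$ is trivial. Our loop is homotopic to a multiple of the loop on one branch.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s-proof}

By Propositions~\ref{maximal} and~\ref{cuspidal}, the sheaves in the theorem are cuspidal, and they are all the character sheaves with their support and central character. We show that no other character sheaf is cuspidal.

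\subsection{Type BDI, trivial central character}\label{ss-k0}
Let $\cF=\IC(\Sigma,\cL)$ be a $\kappa_0$-character sheaf. Let $x\in\Sigma$ be general, so that Lemma~\ref{generic} applies. We check the hypothesis of Lemma~\ref{criterion} for the stabiliser $P$ of a graded isotropic subspace $U$. Here $\Ll=\gl(U)\oplus\so(U^\perp/U)$.

Suppose first that $x$ is not semisimple. Then one of the following holds.
\begin{itemize}
\item[(a)] Some eigenvalue $a\neq0$ has a block of size $k\geq2$. Take $U=\ker(x^2-a^2)$. Then $\bar x$ has eigenvalues $\pm a$ on $U$, and on $U^\perp/U$ the blocks for $\pm a$ have size $k-2$.
\item[(b)] The longest rows, say $r$ of them, have length $\ell\geq3$. Take $U=x^{\ell-1}V_0$. Then $\bar x$ vanishes on $U$, and on $U^\perp/U$ these rows have length $\ell-2$ and the opposite sign.
\end{itemize}
In both cases $\dim Z_G(x)=\dim Z_L(\bar x)$. Indeed, in (a) the pair $\pm a$ contributes $k=2+(k-2)$. In (b), two columns of length $r$ are lost, which lowers~\eqref{dim} by $r^2=\dim GL(U)$.

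It follows that $P\cdot x$ is open in $L\cdot\bar x+\Lu$. So $[\Lp,x]\supset\Lu$, and taking odd parts gives $[\Lp_0,x]\supset\Lu_1$. Let $Q\subset\bar K$ be the identity component of the stabiliser of $\bar x$ in $P_K/\{1,\epsilon\}$. Then $Q\cdot x$ is open in $x+\Lu_1$. The monodromy of $\cL$ on it is given by the action of $Z_Q(x)$ on $\cL_x$.

We compare the component groups of $x$ and $\bar x$ using \S\ref{ss-jordan}. The orthogonal factors for $x$ remain distinct orthogonal factors for $\bar x$, with two exceptions. In (a) with $k=2$, the factor $O_1$ of $\pm a$ is absorbed in a connected group. In (b), if there are $r'>0$ rows of length $\ell-2$ whose sign is opposite to that of the longest rows, then $O_r\times O_{r'}$ is absorbed in $O_{r+r'}$. So the image of $Z_Q(x)$ in the component group of $x$ is trivial, or is generated by an element $\delta$ as in Lemma~\ref{divisor}. Thus $\cL$ is constant on $\Sigma\cap(x+\Lu_1)$, and $\cF$ is not cuspidal.

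Suppose now that $x$ is semisimple. By Lemma~\ref{generic}, its nonzero eigenvalues are simple and its kernel lies in $V^+$ or in $V^-$. So $\Sigma=\Lg_1^{rs}$ and $\dim\ker x=|t|$. If $|t|\geq2$, let $U$ be an isotropic line in $\ker x$. The characteristic polynomial is constant on $x+\Lu_1$. So this whole affine space lies in $\Sigma$, and $\cL$ is constant on it. Again $\cF$ is not cuspidal. Only the sheaves of Theorem~\ref{main}(i) remain.

\subsection{Type BDI, nontrivial central character}\label{ss-count}
By Lemma~\ref{strict} and the Fourier transform, the number of packets of $\kappa_1$-character sheaves is at most the coefficient of $X^m$ in~\eqref{count}. In particular we may assume $m\geq0$. We exhibit that many packets.

The algebra $\cH_{S_m,-1}$ has $d(m)$ simple modules, where $\sum d(m)X^m=\prod(1+X^i)$; see~\cite{DJ}. We claim that $\Theta_{m,t}^{\kappa_1}$ contains at least $d(m)$ packets. A signed permutation identifies each $\cH_E$ with $\cH_{S_m,-1}$. This identification is unique up to inner automorphisms, as the signed permutations normalising $S_m$ form the group $S_m\times\{\pm1\}$.

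To $\rho\in\Theta_{m,t}^{\kappa_1}$ attach the set of simple $\cH_{S_m,-1}$-modules which occur in $\Hom_I(E,\rho)$ for some $E$. The operators defining these modules are the monodromies around the axes in the proof of Proposition~\ref{maximal}. So the construction commutes with conjugation by $\Gamma$ and by $K^\sharp$, and the set depends only on the packet. If $D$ is a simple $\cH_E$-module, then the representation induced from $D\otimes E$ is a quotient of $M_E$ and a sum of conjugates of $D\otimes E$. For its composition factors the set is $\{D\}$. This proves the claim.

Now let $1\leq k\leq m/2$. Let $\Sigma_k$ consist of the $x\in\Lg_1$ with the following Jordan type: $k$ pairs $\pm a\neq0$ have one block of size $2$, a further $m-2k$ nonzero pairs are simple, and $x|_{V_0}$ has type $\mu_t$. The eigenvectors for the $k$ double pairs span an isotropic subspace $U(x)=U^+\oplus U^-$ with $\dim U^\pm=k$. All such subspaces are conjugate under $K^\sharp$. Fix one of them, $U$, with stabiliser $P^\sharp\subset K^\sharp$. Then
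\[
\Sigma_k=K^\sharp\times^{P^\sharp}Y,\qquad Y=\{x\in\Sigma_k\mid U(x)=U\},
\]
and $Y$ is dense and open in $(\gl(U)_1\times S_{m-2k,t})+\Lu_1$.

Write the points of $\gl(U)_1$ as pairs of maps $\alpha:U^+\to U^-$ and $\beta:U^-\to U^+$. The ordered square roots of the eigenvalues of $\beta\alpha$ define, generically, a connected Galois covering whose group is the Weyl group $W_k$ of type $B_k$. Each irreducible representation $\nu$ of $W_k$ thus gives a local system $\cL_\nu$. The rank one local system $(\det\alpha)^{1/2}$ is equivariant, with central character $\kappa_1$.

Represent a packet in $\Theta^{\kappa_1}_{m-2k,t}$ by an irreducible local system $\cT^\sharp$, equivariant for the group $K^\sharp$ of $U^\perp/U$. Pull back
\[
\big((\det\alpha)^{1/2}\otimes\cL_\nu\big)\boxtimes\cT^\sharp
\]
to $Y$ and extend it to $\Sigma_k$. The projection from $Y$ has connected fibres, so the result is irreducible and determines both factors. Characters of $K^\sharp/K$ affect only the second factor. Hence different choices of $k$, $\nu$ and the packet give different packets on $\Lg_1$.

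These packets consist of non-cuspidal character sheaves. To see this, refine $U$ to a graded flag with $k$ steps of dimension $(1,1)$, and let $(\alpha_i,\beta_i)\in\bC^2$ be the diagonal entries of a pair preserving the flag. On such pairs, $(\det\alpha)^{1/2}\otimes\cL_\nu$ is a sum of external products whose $i$-th factor is $\alpha_i^{1/2}$ or $\beta_i^{1/2}$. The IC sheaves of these factors are character sheaves on $\bC^2$, since their singular supports involve only the conormal bundle of one axis. So Lemma~\ref{summand}, applied to the stabiliser of the flag, exhibits our sheaves as summands of complexes induced from character sheaves.

Together with $\Theta_{m,t}^{\kappa_1}$, the number of packets found is at least the coefficient of $X^m$ in
\[
\prod_{i\geq1}\frac{1+X^i}{(1-X^{2i})^2}=\prod_{i\geq1}\frac1{(1-X^i)(1-X^{2i})}.
\]
This is~\eqref{count}. So we have found all $\kappa_1$-character sheaves, and only those of Theorem~\ref{main}(ii) are cuspidal.

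\subsection{Type DIII}
Consider first $\kappa_1$. Scaling an odd row against its dual row is a cocharacter which does not lift. So only diagrams with even rows carry a $\kappa_1$-local system, and each carries at most one irreducible such system. These diagrams exist only if $N=4k$, and they then correspond to the bipartitions of $k$.

Write $x\in\Lg_1$ as a pair of skew maps $\alpha:V^+\to V^-$ and $\beta:V^-\to V^+$. Generically $\beta\alpha$ has $k$ distinct eigenvalues, each double. This gives irreducible local systems $\operatorname{Pf}(\alpha)^{1/2}\otimes\cL_\nu$ on $\Lg_1^{rs}$, one for each bipartition $\nu$ of $k$. A general $x$ preserves a graded isotropic flag with $k$ steps of dimension $(1,1)$, and then $\operatorname{Pf}(\alpha)=\pm\prod\alpha_i$. As in \S\ref{ss-count}, Lemma~\ref{summand} shows that the corresponding IC sheaves are non-cuspidal character sheaves. By the count there are no others.

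Now let $\IC(\Sigma,\cL)$ have central character $\kappa_0$, and let $x\in\Sigma$ be general. Stabilisers in $\bar K$ are connected, so $\cL$ is constant on $K\cdot x$. By Lemma~\ref{criterion}, it suffices to find a graded isotropic $x$-stable subspace $U\neq0$ such that every $x'\in x+\Lu_1$ near $x$ lies in $K\cdot x$.

If $xv=av$ with $a\neq0$ and $v\neq0$, take $U=\langle v,\theta v\rangle$. At eigenvalues other than $\pm a$, both $x$ and $x'$ have the type of $\bar x$. At $\pm a$, Lemma~\ref{generic} says that $x$ has the generic Jordan type of a self-adjoint operator with one eigenvalue on a symplectic space. So $x'$ has this type too.

If $x$ is nilpotent, let $U$ be spanned by the last vector of a row of maximal length $\ell$, say $U\subset V^+$. Passing to $\bar x$ on $U^\perp/U$ shortens this row and its dual by one. So for $j<\ell$,
\[
\operatorname{rank}x'^j\leq\operatorname{rank}\bar x^j+2=\operatorname{rank}x^j .
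\]
By Lemma~\ref{generic}, no row of $\bar x$ of length $\ell$ has its generator in $V^+$. Choose $w\in V^-$ outside $U^\perp$. Then $x'w\in V^+\cap U^\perp$, so $x'^\ell w\in U$. Also $(x'^\ell w,w)=0$, by skew-symmetry if $\ell$ is odd and by isotropy of $V^-$ if $\ell$ is even. Hence $x'^\ell w=0$. For $v\in U^\perp$ we have $x'^\ell v\in U$ and $(x'^\ell v,w)=\pm(v,x'^\ell w)=0$. Hence $x'^\ell=0$.

By semicontinuity of ranks, $x'$ has the Jordan type of $x$ when it is near $x$, and so it lies in $K\cdot x$. There are therefore no cuspidal character sheaves in type DIII, and Theorem~\ref{main} is proved.\qed

\end{document}
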